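# A short proof of the Cuny–Derriennic theorem on bilateral ergodic averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuny and Derriennic proved that if the symmetric ergodic averages of a measurable function are bounded above on a set of positive measure, then its forward, backward and symmetric averages converge almost everywhere to one constant in $[-\infty,\infty)$. We prove this in less than a page, using only Birkhoff's theorem. The main observation is that, after a constant is subtracted from the function, the forward sums set only finitely many records. The same observation proves their oscillation theorems without Furstenberg's double recurrence theory.

## 1. Introduction

Throughout, $T$ is an invertible ergodic measure-preserving transformation of a probability space $(X,\mu)$, and $f:X\to\mathbb R$ is measurable. No integrability is assumed. Put

$$
A_n^{\pm}f=\frac1n\sum_{i=0}^{n-1}f\circ T^{\pm i},\qquad
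B_nf=\frac1{2n+1}\sum_{i=-n}^{n}f\circ T^i .
$$

**Theorem 1** (Cuny–Derriennic [1, Theorem 1]). *If $\limsup B_nf<+\infty$ on a set of positive measure, then there is a constant $c\in[-\infty,\infty)$ such that*

$$
\lim A_n^+f=\lim A_n^-f=\lim B_nf=c\quad\text{a.e. on }X.
$$

### Previous work

Woś [6] proved that $A_n^+f$ has a finite a.e. limit if and only if $A_n^-f$ does, and that the limits agree. Derriennic [2] simplified and completed this work using the filling scheme equation, following an approach of Neveu. For the related fact that pointwise bounded forward averages converge, see also [4]. According to [1], a note of Hochman [5], which I have not seen, compares the three averages when they have finite limits on all of $X$.

The only proof of the full Theorem 1 that I know is the one in [1]. It has four stages:

1. A set $V$ on which the long symmetric sums are nonpositive is enlarged, by taking a union of translates, to have measure greater than $7/8$.
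2. A lemma of additive combinatorics represents each large integer as a constrained difference of two visit times to the enlarged set.
3. Two adjacent symmetric blocks are fitted together, with corrections for offsets and parity, to bound the forward sums.
4. A case analysis based on the results of [2] gives convergence.

### What is new

The contribution of this paper is the proof.

- Stages 1–3 are replaced by an induction that uses one visit to $V$ and one symmetric block. It needs no enlargement of $V$, no difference sets and no error terms. This is Step 1 below.
- Stage 4 is replaced by one chain of inequalities, which covers finite and infinite limits together. No result of [1], [2] or [6] is assumed.
- The same induction proves the oscillation theorems of [1] in a few lines. The proof in [1] uses Furstenberg's formula for double ergodic averages [3], the Kronecker factor and the structure of compact monothetic groups.

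Two ideas are borrowed. The study of blocks centred at the visits of a typical orbit to $V$ comes from [1], where the orbit method is credited to B. Weiss and compared with that of Woś. The decomposition in Step 2 is the filling scheme equation of [2], which we rederive in one line.

The only external result we use is **Birkhoff's theorem**: $A_n^\pm h\to\int h\,d\mu$ a.e. for integrable $h$. This also holds for every measurable $h\le0$. Indeed, if $\int h\,d\mu=-\infty$, apply it to $\max(h,-M)$ and let $M\to\infty$.

Section 2 is the complete proof of Theorem 1. Sections 3 and 4 recover the other four theorems of [1].

## 2. Proof of Theorem 1

A real sequence whose upper limit is less than $+\infty$ is bounded above. Hence $\{\sup_{r\ge0}B_rf\le K\}$ has positive measure for some constant $K$. Replacing $f$ by $f-K$, we may assume that

$$
V=\Big\{x:\ \sum_{i=-r}^{r}f(T^ix)\le0\ \text{ for all }r\ge0\Big\}
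$$

has positive measure. Write $S_n=\sum_{i=0}^{n-1}f\circ T^i$, with $S_0=0$.

**Step 1. The forward sums are bounded above.** By Birkhoff's theorem, for a.e. $x$ the number of integers $k\in[n/2,n)$ with $T^kx\in V$ is $\mu(V)n/2+o(n)$. So such a $k$ exists for every $n$ greater than some $n_0=n_0(x)$.

Put $m=2k+1-n$. Then $0<m<n$, and the block $\{m,\dots,n-1\}$ is centred at $k$. Since $T^kx\in V$, the sum of $f(T^ix)$ over this block is nonpositive. That is,

$$
S_n(x)\le S_m(x).
$$

Thus every sum after time $n_0$ is at most an earlier one. By induction, $S_n(x)\le\max_{0\le j\le n_0}S_j(x)$ for all $n$.

**Step 2. Comparison of the two directions.** By Step 1, the function $g=\sup_{n\ge0}S_n$ satisfies $0\le g<\infty$ a.e. Since $f+g\circ T=\sup_{n\ge1}S_n\le g$, we can write

$$
f=h+g-g\circ T\qquad\text{with }h\le0 .
$$

Telescoping gives

$$
A_n^+f=A_n^+h+\frac{g-g\circ T^n}{n},\qquad
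A_n^-f=A_n^-h+\frac{g\circ T^{1-n}-g\circ T}{n}. \tag{1}
$$

By Birkhoff's theorem, $A_n^\pm h\to c:=\int h\,d\mu\in[-\infty,0]$ a.e. As $g\circ T^n$ and $g\circ T^{1-n}$ are nonnegative, (1) yields

$$
\limsup A_n^+f\le c\le\liminf A_n^-f\quad\text{a.e.} \tag{2}
$$

**Step 3. Time reversal.** The set $V$ is unchanged when $T$ is replaced by $T^{-1}$. So Steps 1 and 2 also give $\limsup A_n^-f\le\liminf A_n^+f$ a.e. Therefore

$$
\limsup A_n^+f\le c\le\liminf A_n^-f\le\limsup A_n^-f\le\liminf A_n^+f\quad\text{a.e.},
$$

and all these quantities equal $c$. Finally,

$$
B_nf=\frac{n+1}{2n+1}\big(A_{n+1}^+f+A_{n+1}^-f\big)-\frac{f}{2n+1}\longrightarrow c\quad\text{a.e.}\qquad\blacksquare
$$

## 3. The possible asymptotic behaviours

Put $L^\pm=\limsup A_n^\pm f$ and $\ell^\pm=\liminf A_n^\pm f$. These functions are $T$-invariant, so they are a.e. constants in $[-\infty,\infty]$.

**Theorem 2** (cf. [1, Theorem 2]). *Exactly one of the following holds.*

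*(i) $A_n^+f$, $A_n^-f$ and $B_nf$ converge a.e. to the same constant in $[-\infty,\infty]$.*

*(ii) $\limsup B_nf=+\infty$ and $\liminf B_nf=-\infty$ a.e. One of the pairs $(L^+,\ell^-)$ and $(L^-,\ell^+)$ equals $(+\infty,-\infty)$. The other equals either $(+\infty,-\infty)$ or $(c,c)$ for some $c\in[-\infty,\infty]$.*

The case in which both pairs equal $(+\infty,-\infty)$ is not displayed in the statement in [1]. It occurs, for example, for independent standard Cauchy variables.

*Proof.* We first recover a fact from [2]: if $L^+<\infty$, then $L^+=\ell^-$. Subtracting a constant, assume $L^+<0$. Then $g<\infty$ a.e., so Step 2 applies. Choose $M$ with $\mu\{g\le M\}>0$. Almost every orbit visits $\{g\le M\}$ infinitely often in each direction. Taking limits in (1) along these visits shows that both inequalities in (2) are equalities.

Applied to $-f$ and $T^{-1}$, this fact says that $\ell^->-\infty$ also implies $L^+=\ell^-$. So $(L^+,\ell^-)$ either has equal entries or is $(+\infty,-\infty)$. By time reversal, the same holds for $(L^-,\ell^+)$.

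If both pairs have equal entries, then $L^+=\ell^-\le L^-=\ell^+\le L^+$, and (i) follows as in Step 3. Otherwise $A_n^+f$ and $A_n^-f$ have no common limit, and Theorem 1 applied to $f$ and to $-f$ gives (ii). $\blacksquare$

## 4. Shifted windows and oscillations

We use Step 1 with a little more room in the choice of the centre.

**Lemma.** *Let $V$ be any set of positive measure, and let $q$ and $N$ be integers. For a.e. $x$ and all sufficiently large $n$, there are integers $k$ and $r\ge N$ such that*

$$
T^kx\in V,\qquad k+r+q=n,\qquad 0\le k-r<n .
$$

*Proof.* By Birkhoff's theorem, for a.e. $x$ and all large $n$ there is $k\in[2n/3,3n/4)$ with $T^kx\in V$. Put $r=n-q-k$. Then $r>n/4-q$ and $n/3+q\le k-r<n/2+q$, which suffices for large $n$. $\blacksquare$

For a fixed integer $q$ and $n\ge|q|$, let

$$
B_n^qf=\frac1{2n+1+q}\sum_{i=-n}^{n+q}f\circ T^i.
$$

**Theorem 3** ([1, Theorem 3]). *If $\limsup B_n^qf<+\infty$ on a set of positive measure, then $A_n^+f$, $A_n^-f$, $B_nf$ and $B_n^qf$ converge a.e. to one constant in $[-\infty,\infty)$. Almost everywhere convergence of $B_nf$ is equivalent to that of $B_n^qf$.*

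*Proof.* After subtracting a constant from $f$, the set $V=\{B_r^qf\le0\text{ for all }r\ge N\}$ has positive measure for some $N\ge|q|$. Apply the lemma with $q+1$ in place of $q$, and put $m=k-r$. For a.e. $x$ and all large $n$, we get $0\le m<n$ and

$$
S_n(x)-S_m(x)=\sum_{i=-r}^{r+q}f(T^{k+i}x)\le0 . \tag{3}
$$

Hence $\sup_nS_n<\infty$ a.e., as in Step 1.

The same reasoning applies to $T^{-1}$, because $B_n^q$ for $T$ is $B_{n+q}^{-q}$ for $T^{-1}$. Steps 2 and 3 now show that $A_n^\pm f$ and $B_nf$ have a common constant limit in $[-\infty,\infty)$. The identity

$$
(2n+1+q)B_n^qf=(n+q+1)A_{n+q+1}^+f+(n+1)A_{n+1}^-f-f
$$

shows that any common limit of $A_n^\pm f$ is also the limit of $B_n^qf$. This proves the first assertion. The second follows from the first, Theorem 1 and this identity, applied to $f$ or $-f$. $\blacksquare$

**Theorem 4** ([1, Theorem 5]). *For every measurable $u:X\to[-\infty,\infty]$ and every integer $q$, the set of $x$ such that $u(T^{-r}x)<u(T^{r+q}x)$ for all sufficiently large $r$ is null.*

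*Proof.* Otherwise, for some $N$, the set

$$
V=\{u\circ T^{-r}<u\circ T^{r+q}\text{ for all }r\ge N\}
$$

has positive measure. By the lemma, for a.e. $x$ and every $n$ greater than some $n_0(x)$, there is $m=k-r\in[0,n)$ with $u(T^mx)<u(T^nx)$. By induction,

$$
u(T^nx)>\min_{0\le j\le n_0}u(T^jx)\qquad\text{for all }n>n_0 .
$$

Thus the infimum $\varphi(x)=\inf_{n\ge0}u(T^nx)$ is attained, but only finitely often.

Since $\varphi\le\varphi\circ T$, ergodicity makes $\varphi$ a.e. equal to a constant $a$. So almost every forward orbit visits $\{u=a\}$ at least once, but only finitely often. The first property forces $\mu\{u=a\}>0$, and the second then contradicts Birkhoff's theorem. $\blacksquare$

The last theorem follows by the reduction to a coboundary used in [1].

**Theorem 5** ([1, Theorem 4]). *Suppose $B_nf\to c\in\mathbb R$ a.e. Then, for a.e. $x$, the sequence $B_nf(x)-c$ is neither eventually strictly negative nor eventually strictly positive.*

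*Proof.* We may assume $c=0$. By symmetry, it suffices to rule out that $B_nf<0$ eventually on a set of positive measure. In that case (3), with $q=0$, gives $g=\sup_nS_n<\infty$ a.e. So $f=h+g-g\circ T$ with $h\le0$, as in Step 2.

By Theorem 1, $A_n^\pm f\to0$ a.e. Hence (2) gives $\int h\,d\mu=0$, so $h=0$ a.e. and

$$
(2n+1)B_nf=g\circ T^{-n}-g\circ T^{n+1}.
$$

This contradicts Theorem 4 with $u=g$ and $q=1$. $\blacksquare$

## References

[1] C. Cuny and Y. Derriennic, *On the convergence of bilateral ergodic averages*, arXiv:2003.08280 (2020).

[2] Y. Derriennic, *Ergodic theorem, reversibility and the filling scheme*, Colloq. Math. 118 (2010), 599–608.

[3] H. Furstenberg, *Ergodic behavior of diagonal measures and a theorem of Szemerédi on arithmetic progressions*, J. Analyse Math. 31 (1977), 204–256.

[4] P. Hagelstein, D. Herden and A. Stokolos, *A theorem of Besicovitch and a generalization of the Birkhoff Ergodic Theorem*, Proc. Amer. Math. Soc. Ser. B 8 (2021), 52–59.

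[5] M. Hochman, *On one-sided and two-sided ergodic averages of non-integrable functions*, Einstein Institute note (2010), as cited in [1].

[6] J. Woś, *Approximate convergence in ergodic theory*, Proc. London Math. Soc. (3) 53 (1986), 65–84.
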